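\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Kl}{\mathrm{Kl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Open Problem}
\newtheorem{example}{Example}
\renewcommand{\arraystretch}{1.7}

\begin{document}

\title{Narrow-Sense BCH Codes of Length $\frac{q^m-1}{q-1}$ with Small Dimensions for Every $q\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta_1>\delta_2$ be the two largest $q$-cyclotomic coset leaders modulo $(q^m-1)/(q-1)$. For $q=3$, Li, Ding, Xiong and Ge proved that the narrow-sense BCH codes with these designed distances attain the BCH bound. This paper treats every $q\ge3$. We give a formula for $\delta_2$, which settles the dimensions. For $\delta_1$ we determine the weight distribution and show that the BCH bound is attained if and only if $m\mid q-1$ or $q-1\mid 2m$. For $\delta_2$, with $q$ fixed and $m$ large, the bound is attained if and only if $q=3$, or $q=4$ and $3\mid m$, and we obtain the exact minimum distance whenever $\gcd(m,q-1)>1$. Weight distributions of several families of even-like subcodes are also determined.
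\end{abstract}

\begin{IEEEkeywords}
BCH codes, coset leaders, exponential sums, minimum distance, weight distribution.
\end{IEEEkeywords}

\section{Introduction}

Let $q\ge3$ be a power of a prime $p$, let $m\ge3$, and put $n=(q^m-1)/(q-1)$. Fix a primitive element $\alpha$ of $\gf(q^m)$ and let $\beta=\alpha^{q-1}$. The \emph{narrow-sense BCH code} $\C_{(n,q,m,\delta)}$ with \emph{designed distance} $\delta$ consists of the polynomials in $\gf(q)[x]/(x^n-1)$ that vanish at $\beta,\ldots,\beta^{\delta-1}$. Those that also vanish at $1$ form the \emph{even-like subcode} $\tC_{(n,q,m,\delta)}$. The BCH bound says that $\C_{(n,q,m,\delta)}$ has minimum distance at least $\delta$.

Apart from the repetition code, the two smallest of these BCH codes come from the two largest $q$-cyclotomic coset leaders $\delta_1>\delta_2$ modulo $n$. We write
$$
\C_i=\C_{(n,q,m,\delta_i)},\qquad \tC_i=\tC_{(n,q,m,\delta_i)},
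$$
and denote the minimum distance of $\C_i$ by $d_i$.

For $q=3$, Li, Ding, Xiong and Ge \cite{LDXG} found $\delta_1$ and $\delta_2$, proved that $d_1=\delta_1$ and $d_2=\delta_2$, and computed the four weight distributions. Their Open Problems 4 and 5 ask for these leaders and the parameters of the codes when $q>3$. The ternary results have since been extended to length $(q^m-1)/2$ and to further leaders \cite{ZSK,LMQT}, where the codewords are still given by quadratic forms. For length $n$ and $q>3$ the forms have degree $q-1$, and less is known. Zhu, Sun and Kai \cite{ZSK} found $\delta_1$ in three special cases, together with the weight distribution of a class of the associated codes, some of which meet the Griesmer bound. Wang, Wang, Li and Wu \cite{WWLW} found $\delta_1$ for $m\ge4$. We know of no earlier determination of $d_1$ in general, or of $\delta_2$ for general $q$. A current list of BCH codes known to attain their designed distance is in \cite[Section 1.3]{XCCCL}. For primitive codes that exceed it by an unbounded amount, see \cite{ZYZYX}.

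Our aim is to remove the hypothesis $q=3$. We find $\delta_2$ and the four dimensions for all $q$ and $m$ (Theorem \ref{thm-leaders}), and we solve Open Problem 4 of \cite{LDXG} (Theorem \ref{thm-first}). The equalities $d_i=\delta_i$ turn out to be exceptional:
\begin{align*}
d_1=\delta_1&\iff m\mid q-1\ \text{ or }\ q-1\mid 2m &&\text{for all } m,\\
d_2=\delta_2&\iff q=3,\ \text{ or }\ q=4\text{ and }3\mid m &&\text{for } m\ge m_0(q).
\end{align*}
The second statement is Theorem \ref{thm-main}. We also obtain the exact minimum distances of $\C_2$ and $\tC_2$ in many cases. The cases of Open Problem 5 that remain are listed in Section \ref{sec-open}.

\section{Preliminaries}

The following notation is fixed from now on:
$$
k=q-1,\quad g=\gcd(m,k),\quad h=\frac mg,\quad r=\frac kg,\quad \kappa=q^h,\quad M=\frac{q^m-1}{\kappa-1}.
$$
Let $L=\gf(q^m)$ and $K=\gf(\kappa)$, and let $N$ be the norm from $L$ to $K$. Choose $t\ge1$ with $tr\equiv1\pmod h$ and put $Q=q^t$. Then $z\mapsto z^Q$ generates the Galois group of $K$ over $\gf(q)$. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise. Constants implied by $O(\cdot)$ depend only on $q$.

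\subsection{Cyclotomic cosets and words}

For $0<\delta<n$, the \emph{word} of $\delta$ is the string of $m$ base-$q$ digits of $(q-1)(n-\delta)$, most significant first. Its digit sum is a positive multiple of $k$, and every word with digit sum $k$ occurs. Multiplying $\delta$ by $q$ modulo $n$ rotates the word. Hence $\delta$ is a coset leader exactly when its word is \emph{maximal}, that is, lexicographically largest among its rotations. Larger leaders have smaller words.

We extend the digits periodically and identify a word with the function $P$, where $P(j)$ is the sum of the first $j$ digits. This preserves the lexicographic order. The rotation of $P$ by $\rho$ is $j\mapsto P(\rho+j)-P(\rho)$. If $P(m)=k$, summation by parts gives
\begin{equation}\label{eq-word}
\delta=n-1-\sum_{j=1}^{m-1}P(j)\,q^{m-1-j}.
\end{equation}

\subsection{Gauss and Kloosterman sums}

Let $\Tr_K$ and $\Tr_L$ be the traces down to $\gf(q)$. Let $\psi$ be the canonical additive character of $\gf(q)$, and put $\psi_K=\psi\circ\Tr_K$ and $\psi_L=\psi\circ\Tr_L$. We write $G(\chi)$ for the Gauss sum of a multiplicative character $\chi$, and $\eta$ for the quadratic character of $K$ when $q$ is odd. For $c\in K^*$ let
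$$
\Kl_g(c)=\sum_{y_i\in K,\ y_1\cdots y_g=c}\psi_K(y_1+\cdots+y_g).
$$
By Fourier inversion on $K^*$, the Davenport--Hasse lifting and product formulas \cite[Chapter 5]{LN} give
\begin{gather}
\sum_{N(w)=c}\psi_L(w)=(-1)^{g-1}\Kl_g(c),\label{eq-lift}\\
\sum_{w_0w_1w_2=c}\chi(w_1/w_0)\,\psi_K(w_0+w_1+w_2)=\kappa\sum_{y^3=c}\psi_K(y).\label{eq-cubic}
\end{gather}
In (\ref{eq-cubic}) we assume that $q=4$ and that $\chi$ is a cubic character of $K$, and all variables lie in $K$.

We also recall that a nonzero polynomial $\sum_{i\le e}c_ix^{Q^i}$ has at most $q^e$ roots in any field in which $x\mapsto x^Q$ has fixed field $\gf(q)$. Applied to the radical of a quadratic form, this gives
\begin{equation}\label{eq-quad}
\sum_{u\in K}\psi_K\Big(\sum_{i=0}^{e}c_iu^{Q^i+1}\Big)=O(\sqrt\kappa)\qquad(1\le e\le3,\ c_e\ne0).
\end{equation}
The next lemma is a variant of Sali\'e's evaluation.

\begin{lemma}\label{lem-salie}
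Let $g=2$ and $\xi\in L^*$. Then $\sum_{N(z)=1}\psi_L(\xi z^2)=-\Kl_2(N(\xi))+\sigma(\xi)$, where $\sigma(\xi)=0$ if $\xi$ is a nonsquare, and
$$
\sigma(\gamma^2)=G(\eta)\big(\psi_K(-2N(\gamma))-\psi_K(2N(\gamma))\big).
$$
\end{lemma}

\begin{proof}
Let $\eta_1$ be the quadratic character of the kernel of $N$. By (\ref{eq-lift}), the identity holds with $\sigma(\xi)=\sum_{N(z)=1}\eta_1(z)\psi_L(\xi z)$. Note that $\eta_1(x^{\kappa-1})=\eta(N(x))$ is the quadratic character of $x\in L^*$. If $\xi$ is a nonsquare, the substitution $z\mapsto\xi^{\kappa-1}/z$ gives $\sigma(\xi)=-\sigma(\xi)$. If $\xi=\gamma^2$, the substitution $z\mapsto\gamma^{\kappa-1}z$ gives
$$
\sigma(\xi)=\eta(N(\gamma))\sum_{N(z)=1}\eta_1(z)\,\psi_K\big(N(\gamma)(z+z^{-1})\big).
$$
For $y\in K$, exactly $1-\eta(y^2-4)$ of these $z$ satisfy $z+z^{-1}=y$. If $z\ne-1$, then $z=(1+z)^{1-\kappa}$, so $\eta_1(z)=\eta(y+2)$. Also $\eta_1(-1)=-\eta(-1)$. Thus the values $\eta_1(z)$ above $y$ add up to $\eta(y+2)-\eta(y-2)$. Summing over $y$ finishes the proof.
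\end{proof}

\subsection{Sums involving the conjugates $z^{Q^j}$}

Since $Q$ may grow with $\kappa$, Weil's bound is too weak for the sums we need. We use instead an $r$-th root of the Frobenius map, a device familiar from the Suzuki and Ree groups \cite[Section 11]{DL}. It is needed only in Theorems \ref{thm-equal}(ii) and \ref{thm-coprime}. We rely on four known results on $\ell$-adic cohomology.
\begin{itemize}
\item[(a)] Let $\varphi$ be an endomorphism with zero differential of a smooth projective variety, and let $\varphi^*\mathcal F\to\mathcal F$ be a map of constructible sheaves. Its alternating trace on cohomology is the sum of its traces on the stalks at the fixed points. This is the Lefschetz--Verdier formula for contracting correspondences \cite{Var}.
\item[(b)] For a lisse sheaf of weight $0$ on a variety over $K$, the Frobenius eigenvalues on $H_c^i$ have modulus at most $\kappa^{i/2}$ \cite{Deligne}.
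\item[(c)] The sum of the compactly supported Betti numbers of an affine variety is bounded in terms of the number of variables and the number and degrees of its equations \cite{Katz}.
\item[(d)] Let $\Phi$ be a Laurent polynomial in $r$ variables, and suppose that the convex hull of $0$ and its exponents has dimension $r$. Call $\Phi$ \emph{nondegenerate} if, for each face not containing $0$, the sum of the terms on that face has no critical point on the torus $\mathbb G_m^r$. In that case $H_c^i(\mathbb G_m^r,\cL_\psi(\Phi))=0$ for $i\ne r$ \cite[Theorem 1.3]{DenL}.
\end{itemize}

Take variables $z_0,\ldots,z_{r-1}$ and define $z_{j+r}=z_j^q$. For a Laurent polynomial $f$ over $K$ in these variables, let $f_j$ be obtained by adding $j$ to every index and raising every coefficient to the power $Q^j$. For $z\in K^*$, let $f(z)$ be the value of $f$ at $z_j=z^{Q^j}$.

\begin{lemma}\label{lem-root}
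Let $h\ge r$. Let $f$ and $F\ne0$ be Laurent polynomials as above with exponents of size $O(1)$, and let $\chi$ be a character of $K^*$ with $\chi^{q-1}=1$. On the open set $X\subseteq\mathbb G_m^r$ where $F_0\cdots F_{r-1}\ne0$, consider the rank one sheaf
$$
\cL=\cL_\psi(f_0+\cdots+f_{r-1})\otimes\cL_\chi(F_0\cdots F_{r-1}).
$$
If $H_c^i(X_{\overline K},\cL)=0$ for all $i>i_0$, then
$$
\sum_{z\in K^*,\ F(z)\ne0}\chi(F(z))\,\psi_K(f(z))=O(\kappa^{i_0/(2r)}).
$$
One may take $i_0=2r-1$ if $\chi\ne1$ and $F_0\cdots F_{r-1}$ has a simple zero along a hypersurface of affine $r$-space.
\end{lemma}

\begin{proof}
Define $\varphi(z_0,\ldots,z_{r-1})=(z_h,\ldots,z_{h+r-1})$. This is an endomorphism of $(\mathbb P^1)^r$, and its differential is zero because $h\ge r$. A fixed point satisfies $z_{j+h}=z_j$ and $z_{j+r}=z_j^q$. So the fixed points on the torus are exactly the points $z_j=z^{Q^j}$ with $z\in K^*$.

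We have $f_{j+r}=f_j^q$ and $f_j\circ\varphi=f_{j+h}$, and likewise for $F$. Therefore $\varphi^{-1}(X)=X$, and $\varphi$ lifts to the cover
$$
y^q-y=\sum_{j<r}f_j,\qquad u^{q-1}=\prod_{j<r}F_j
$$
that defines $\cL$, by $y\mapsto y+\sum_{j<h}f_j$ and $u\mapsto u\prod_{j<h}F_j$. The $r$-th iterate of the lift raises every coordinate to the power $\kappa$. Above the fixed point $z$, the lift adds $\Tr_K(f(z))$ to $y$ and multiplies $u$ by the norm of $F(z)$ down to $\gf(q)$. Since $\chi$ factors through that norm, (a) applied to the extension of $\cL$ by zero shows that our sum is the alternating trace of $\varphi$ on $H_c^*(X_{\overline K},\cL)$.

The $r$-th power of this operator is the Frobenius. By (b), its eigenvalues in degree $i$ have modulus at most $\kappa^{i/(2r)}$. By (c), applied to the cover, there are $O(1)$ of them. Under the last hypothesis, $\cL$ is geometrically nontrivial, so $H_c^{2r}=0$.
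\end{proof}

\section{The coset leaders $\delta_1$ and $\delta_2$}

\subsection{Explicit formulas}

If $g>1$, put $\tau=h$ and $s=1$. If $g=1$, define $\tau$ and $s$ by
$$
k\tau\equiv-1\pmod m,\qquad 0<\tau<m,\qquad s=\min\{\lfloor(m-1)/\tau\rfloor,\ k-1\}.
$$
In both cases $s\tau<m$.

\begin{theorem}\label{thm-leaders}
The two largest coset leaders modulo $n$ are
$$
\delta_1=n-1-\sum_{j=1}^{m-1}\Big\lceil\frac{jk}m\Big\rceil q^{m-1-j},\qquad
\delta_2=\delta_1-q^{m-1-\tau}+\sum_{l=1}^{s-1}q^{l\tau-1}.
$$
Their cosets have sizes $h$ and $m$. Hence $\tC_1,\C_1,\tC_2,\C_2$ have dimensions $h$, $h+1$, $h+m$, $h+m+1$.
\end{theorem}

The value of $\delta_1$ is that of \cite{WWLW}. We rederive it from the extremal property of Christoffel words (see \cite{BL}), since that argument is the starting point for $\delta_2$.

\begin{proof}
Put $U_c(j)=\lceil(jk-c)/m\rceil$, $U=U_0$ and $H(j)=mU(j)-jk\in[0,m-1]$. The rotation of $U$ by $\rho$ is $U_{H(\rho)}$, which is pointwise at most $U$. So $U$ is maximal, and it has $h$ distinct rotations. Rotating an arbitrary word to a position where $P(j)-jP(m)/m$ is least, we obtain a word with
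\begin{equation}\label{eq-cycle}
P(j)\ge\lceil jP(m)/m\rceil\ge U(j)\qquad\text{for all } j\ge0.
\end{equation}
Thus $U$ is the smallest maximal word, and (\ref{eq-word}) gives $\delta_1$.

Now define
$$
V(j)=U_{s-1}(j)+[j\equiv\tau \bmod m],\qquad V^*(j)=U(j)+[j\equiv s\tau \bmod m].
$$
If $g=1$ and $0\le c\tau<m$, then $H(c\tau)=c$, and on $[1,m]$ the function $U_c$ is $U$ lowered by one at $m-\tau,\ldots,m-c\tau$. If $g>1$, then $H$ vanishes exactly at the multiples of $\tau$. In both cases $V$ is the rotation of $V^*$ by $(s-1)\tau$, it agrees with $U$ on $[1,\tau-1]$, and $V(\tau)=U(\tau)+1$. Since $k>H(\tau)+s-1$, we have $V(\tau+1)\ge V(\tau)$. So $V$ is a word with digit sum $k$, and (\ref{eq-word}) assigns to it the stated value of $\delta_2$.

The function $mV^*(j)-jk$ has minimum $0$, and its maximum is at least $m$ and is attained once per period. Hence $V$ has $m$ distinct rotations, and $U$ is not one of them.

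Next we show that $V$ is maximal. Consider the rotation of $V^*$ by $\rho$, and let $j_1\in[0,m-1]$ be congruent to $s\tau-\rho$. If $j_1=0$, the rotation is pointwise at most $U$. Otherwise it is $U_{H(\rho)}(j)+[j\equiv j_1]$. If $0<j_1<\tau$, then $H(s\tau)<H(j_1)$, and so
$$
U_{H(\rho)}(j_1)=\frac{j_1k+H(s\tau)-H(\rho)}m<U(j_1).
$$
Thus, unless $j_1=\tau$, the rotation is at most $U$ on $[1,\tau]$, and is therefore smaller than $V$.

Finally, let $P\ne U$ satisfy (\ref{eq-cycle}). We must find a rotation of $P$ that is at least $V$. If $P(m)\ge2k$, then $P(\tau)\ge\lceil2\tau k/m\rceil=2U(\tau)$, because $H(\tau)\le1$ and $m\ge3$. So $P\ge V$ on $[1,m]$.

If $P(m)=k$, let $j_0<m$ be the first position with $P(j_0)>U(j_0)$. Choose $i$ with $(i-1)\tau<j_0\le i\tau$, and rotate $P$ by $\rho=(i-1)\tau$. The result is
$$
P'(j)=U_{H(\rho)}(j)+(P-U)(\rho+j).
$$
Here $U_{H(\rho)}$ agrees with $U$ on $[1,j_0-\rho]$, as $j_0-\rho<m-\rho$. If $j_0<i\tau$, then $P'$ first departs from $U$ upwards and before $\tau$, so $P'$ is larger than $V$. If $j_0=i\tau$, then $H(\rho)\le s-1$. Indeed, this is clear for $g>1$, and for $g=1$ it follows from $i\tau<m$ and $i\le iU(\tau)=U(i\tau)<P(i\tau)\le k$. Hence $P'\ge V$ pointwise.
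\end{proof}

\begin{example}
For $(q,m)=(4,4)$ we have $n=85$, $\tau=1$ and $s=2$, so $\delta_1=57$ and $\delta_2=42$. For $(q,m)=(3,5)$ we recover the values $76$ and $67$ of \cite{LDXG}.
\end{example}

\subsection{A trace representation}

Put $e_i=(q-1)(n-\delta_i)$. The word $U$ gives
\begin{equation}\label{eq-e}
e_1=Me',\qquad e'=\sum_{i=0}^{r-1}q^{h-1-\lfloor ih/r\rfloor}.
\end{equation}
Since $-\lfloor ih/r\rfloor\equiv t\,(ih\bmod r)\pmod h$, we have, modulo $\kappa-1$,
$$
qe'\equiv E:=1+Q+\cdots+Q^{r-1},\qquad (Q-1)E\equiv q-1.
$$
In particular $\gcd(E,\kappa-1)=\gcd(E,q-1)=r$. For $x\in L^*$ define
$$
v=N(x)^E,\qquad
w=\begin{cases}v\,x^{q-1}&\text{if } g>1,\\ v\,x^{(q-1)Q^s}=v^D&\text{if } g=1,\end{cases}
\qquad\text{where } D=1-Q^s+Q^{s+1}.
$$
Then $v$ is a conjugate of $x^{e_1}$. Also $w$ is a conjugate of $x^{e_2}$, because $V^*$ is the digit string of $e_1+(q-1)q^{m-1-s\tau}$.

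The map $x\mapsto(v,w)$ has kernel $\gf(q)^*$. Its image $\Gamma\subset K^*\times L^*$ has order $n$ and meets the diagonal copy of $\gf(q)^*$ trivially. By Delsarte's theorem \cite{Delsarte}, $\C_2$ consists of the vectors
\begin{equation}\label{eq-code}
\big(\Tr_K(av)+\Tr_L(bw)-c\big)_{(v,w)\in\Gamma},\qquad a\in K,\ b\in L,\ c\in\gf(q).
\end{equation}
The code $\C_1$ is given by $b=0$, and the even-like subcodes by $c=0$. The weight of (\ref{eq-code}) is $n-Z(a,b,c)/(q-1)$, where $Z(a,b,c)$ counts the $x\in L^*$ with $\Tr_K(av)+\Tr_L(bw)=c$.

The group $T=\gf(q)^*\,\Gamma$ has order $q^m-1$. Comparing orders, we find
$$
T=\{(z,z^D):z\in L^*\}\ \text{ if } g=1,\qquad T=\{(v,w):N(w)=v^{g-1+Q}\}\ \text{ if } g>1.
$$
For a character $\chi$ of $T/\Gamma\cong\gf(q)^*$, put
$$
W_\chi(a,b)=\sum_{(v,w)\in T}\chi(v,w)\psi_K(av)\psi_L(bw),\qquad S(a,b)=\sum_{x\in L^*}\psi_K(av)\psi_L(bw).
$$
Orthogonality of characters gives
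$$
qZ(a,b,c)-(q^m-1)=\sum_{\lambda\in\gf(q)^*}\psi(-\lambda c)S(\lambda a,\lambda b)=\sum_\chi W_\chi(a,b)\sum_{\lambda\in\gf(q)^*}\bar\chi(\lambda)\psi(-\lambda c).
$$
Consequently
\begin{equation}\label{eq-bound}
Z(a,b,c)-q^{m-1}<\min\Big\{\max_\lambda|S(\lambda a,\lambda b)|,\ \sqrt q\,\max_\chi|W_\chi(a,b)|\Big\},
\end{equation}
and for $c=0$ the codeword has weight
\begin{equation}\label{eq-weight}
q^{m-1}-W/q,\qquad\text{where } W=1+W_1(a,b).
\end{equation}

\section{The codes $\C_{(n,q,m,\delta_1)}$ and $\tC_{(n,q,m,\delta_1)}$}

The weights of $\C_1$ depend only on Gauss sums over the alphabet. Let $\chi_0$ be a character of $\gf(q)^*$ of order $r$, let $\zeta$ be a primitive complex $r$-th root of unity, and put
$$
A_j=q^{h-1}+(-1)^{h-1}\sum_{l=1}^{r-1}\zeta^{jl}\,\frac{G(\chi_0^l)^h}{G(\chi_0^{lh})}\quad(0\le j<r),\qquad A=\max_jA_j.
$$

\begin{theorem}\label{thm-first}
The code $\tC_1$ is a one-weight $[n,h,Mq^{h-1}]$ code and meets the Griesmer bound. The code $\C_1$ has parameters
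$$
\Big[n,\ h+1,\ n-\frac{MA}{q-1}\Big],
$$
and its weight distribution is given in Table \ref{tab-first}. Moreover, $d_1=\delta_1$ if and only if $m\mid q-1$ or $q-1\mid2m$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Nonzero weights of $\C_1$ (rows of equal weight are to be merged)}\label{tab-first}
\begin{tabular}{|c|c|}\hline
Weight&Frequency\\\hline
$n-MA_j/(q-1)$, for each $0\le j<r$&$g(\kappa-1)$\\\hline
$Mq^{h-1}$&$\kappa-1$\\\hline
$n$&$q-1$\\\hline
\end{tabular}
\end{table}

\begin{proof}
Let $a\ne0$. Since $\gcd(E,\kappa-1)=r$,
$$
Z(a,0,c)=M\,|\{y\in K^*:\Tr_K(ay^r)=c\}|=M\sum_{\chi^r=1}\bar\chi(a)\sum_{z\ne0,\ \Tr_K(z)=c}\chi(z).
$$
A nontrivial $\chi$ here is the lift to $K$ of some $\chi_0^l$. Its restriction $\chi_0^{lh}$ to $\gf(q)^*$ is nontrivial, because $\gcd(h,r)=1$. So its inner sum is $0$ for $c=0$, and is $\chi(c)G(\chi)/G(\chi_0^{lh})$ for $c\ne0$. By Davenport--Hasse, $G(\chi)=(-1)^{h-1}G(\chi_0^l)^h$. Thus $Z(a,0,0)=M(q^{h-1}-1)$, and for $c\ne0$ we have $Z(a,0,c)=MA_j$, where $j$ is the class of $c/a$ modulo $r$-th powers. This proves the table. The Griesmer bound is met since $\sum_{i<h}Mq^{h-1-i}=n$.

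The real numbers $\Delta_j=A_j-q^{h-1}$ satisfy $\sum\Delta_j=0$ and $\sum\Delta_j^2=r(r-1)q^{h-1}$. In particular $A\ge q^{h-1}$, which gives $d_1$. With $\Delta=\max_j\Delta_j$ we have $\sum_j(\Delta-\Delta_j)(\Delta_j+(r-1)\Delta)\ge0$, that is, $r(r-1)\Delta^2\ge\sum\Delta_j^2$. Together with the triangle inequality, this yields
\begin{equation}\label{eq-A}
q^{(h-1)/2}\le A-q^{h-1}\le(r-1)q^{(h-1)/2}\qquad\text{for } r\ge2.
\end{equation}

By (\ref{eq-e}), $d_1=\delta_1$ means $A=e'$. This holds for $r=1$. It holds for $r=2$ by (\ref{eq-A}), and for $h=1$, where $A=r=e'$. Now let $r\ge3$ and $h\ge2$. As $\gcd(h,r)=1$, the numbers $\lfloor ih/r\rfloor$ with $0<i<r$ have mean $(h-1)/2$, and the first of them is below the mean. The inequality of arithmetic and geometric means gives
$$
e'>q^{h-1}+(r-1)q^{(h-1)/2}\ge A.
$$
So $d_1=\delta_1$ exactly when $h=1$ or $r\le2$, which is the stated condition.
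\end{proof}

\begin{example}
For $(q,m)=(4,4)$, both cubic Gauss sums over $\gf(4)$ equal $2$. The code $\C_1$ has designed distance $57$, parameters $[85,5,61]$ and weight enumerator $1+510z^{61}+255z^{64}+255z^{69}+3z^{85}$.
\end{example}

\section{The code $\tC_{(n,q,m,\delta_2)}$}

For $q=3$, either $g=2$ or $g=s=1$. We first settle these two cases for all $q$. When $q>3$ and $g=1$, the condition $s=1$ says that the least positive inverse of $m$ modulo $k$ exceeds $k/2$, so it covers half of the invertible classes.

\begin{theorem}\label{thm-g2}
If $g=2$, then $\tC_2$ has parameters $[n,\,3m/2,\,q^{m-1}-q^{m/2-1}]$ and the weight distribution in Table \ref{tab-g2}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Nonzero weights of $\tC_2$ when $g=2$, with $\kappa=q^{m/2}$}\label{tab-g2}
\begin{tabular}{|c|c|}\hline
Weight&Frequency\\\hline
$q^{m-1}-\kappa/q$&$\frac{q(\kappa+1)(q^m-1)}{2(q+1)}$\\\hline
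$q^{m-1}$&$\frac{\kappa(q^m-1)}q$\\\hline
$q^{m-1}+\kappa/q$&$\frac{(q-2)(\kappa-1)(q^m-1)}{2(q-1)}+\kappa-1$\\\hline
$q^{m-1}+\kappa$&$\frac{(\kappa-q)(q^m-1)}{q^3-q}$\\\hline
\end{tabular}
\end{table}

For $q=3$ this was deduced in \cite{LDXG} from the quadratic form sums of \cite{LTW}. We reduce it to a root count of Bluher \cite{Bluher}, whose short derivation we include.

\begin{proof}
The $\kappa-1$ nonzero codewords with $b=0$ have weight $q^{m-1}+\kappa/q$. Let $b\ne0$ and $c=N(b)$. Writing $\Kl_2(cv^{Q+1})=\sum_{y\ne0}\psi_K(yv+cv^Q/y)$, we get
\begin{equation}\label{eq-open}
\psi_K(av)\Kl_2(cv^{Q+1})=\sum_{y\in K^*}\psi_K\big(v^QF(y)\big),\qquad F(y)=a^Q+y^Q+c/y.
\end{equation}
By (\ref{eq-lift}), summing over $v\in K^*$ gives $W=\kappa(1-B)$, where $B$ is the number of roots of $F$ in $K^*$.

If $y_1$ is a root, the other roots are the $y_1+1/u$ with $(y_1+a)^Qu^Q+y_1u+1=0$. Hence $B\in\{0,1,2,q+1\}$. One root and $c$ determine $a$. Two distinct roots determine both $a$ and $c=y_1y_2(y_1-y_2)^{Q-1}$. Comparing two such expressions for $c$ shows that the triples of distinct roots are the nonzero multiples of
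$$
\big(1,\ (\lambda/(1-\lambda))^{Q-1},\ (1-\lambda)^{1-Q}\big),\qquad \lambda=\frac{y_1-y_3}{y_1-y_2}\in K\setminus\gf(q).
$$
So the sums of $1$, $B$, $B(B-1)$ and $B(B-1)(B-2)$ over $(a,c)\in K\times K^*$ are $\kappa-1$ times $\kappa$, $\kappa-1$, $\kappa-2$ and $\kappa-q$. These four equations determine the distribution of $B$. Each $c$ comes from $\kappa+1$ values of $b$, and (\ref{eq-weight}) gives the table.
\end{proof}

If $g=s=1$, then $D=Q^2-Q+1$ is a Kasami exponent. For odd $m$ the values of $W$ are classical. For even $m$, the binary analogue goes back to Dillon and Dobbertin \cite{DD}, and the seven values below reflect the link with Weil characters of unitary groups studied by Katz and Tiep \cite{KT}.

\begin{theorem}\label{thm-kasami}
Let $g=s=1$.
\begin{itemize}
\item[(i)] If $m$ is odd, the nonzero weights of $\tC_2$ are $q^{m-1}\mp q^{(m-1)/2}$, with frequencies $\frac12(q^m-1)(q^{m-1}\pm q^{(m-1)/2})$, and $q^{m-1}$, with frequency $(q^m-1)(q^m-q^{m-1}+1)$.
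\item[(ii)] If $m$ is even, the weight distribution is given in Table \ref{tab-even}. The minimum distance is $q^{m-1}-q^{m/2}$ if $4\mid m$, and $q^{m-1}-(q-1)q^{m/2}$ otherwise.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\caption{Nonzero weights of $\tC_2$ when $g=s=1$ and $m$ is even, with $R=(-q)^{m/2}$}\label{tab-even}
\begin{tabular}{|c|c|c|}\hline
Type&Weight&Frequency divided by $q^m-1$\\\hline
$(3)$&$q^{m-1}+(q-1)R$&$\frac{(R+q)(R-q^2)}{q^3(q^2-1)(q^3+1)}$\\\hline
$(2,1)$&$q^{m-1}-(q-1)R/q$&$\frac{(R-1)(R+q)}{(q+1)(q^2-1)}$\\\hline
$(1,1,1)$&$q^{m-1}+2R/q$&$\frac{q(q-1)(R-1)^2}{6(q+1)^2}$\\\hline
$(2)$&$q^{m-1}-R$&$\frac{R(R+q)}{q^3(q+1)}$\\\hline
$(1,1)$&$q^{m-1}+R/q$&$\frac{R(R-1)}{q+1}$\\\hline
$(1)$&$q^{m-1}$&$\frac{R^2}{q^2}+\frac{(q-2)(R^2-1)}{2(q-1)}+1$\\\hline
$\emptyset$&$q^{m-1}-R/q$&$\frac{q(q-1)(R^2+R+1)}{3(q^2-q+1)}$\\\hline
\end{tabular}
\end{table}

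\begin{proof}
Here $W=\sum_{z\in L}\psi_L(az+bz^D)$. For odd $m$ and $(a,b)\ne(0,0)$, this sum is $0$ or $\pm q^{(m+1)/2}$, by \cite{Kasami} for even $q$ and by \cite{Hel} for odd $q$. The sums of $W$ and $W^2$ over all $(a,b)$ are $q^{2m}$ and $q^{3m}$, and (i) follows.

Let $m$ be even. Changing $t$ modulo $m$, we may assume that $\gcd(t,m(q+1))=1$. Then $\gcd(Q+1,q^m-1)=q+1$. Let $C\supseteq\gf(q)^*$ be the group of $(q+1)$-th powers in $L^*$, and let $\theta$ run through representatives of $L^*/C$. Then $W=\frac1{q+1}\sum_\theta S_\theta$, where
$$
S_\theta=1+(q+1)\sum_{z\in\theta C}\psi_L(az+bz^D)=\sum_{u\in L}\psi_L\big(a\theta u^{Q+1}+b\theta^Du^{Q^3+1}\big).
$$
As $t$ is odd, the last sum belongs to a Hermitian form over $\gf(q^2)$. Hence $S_\theta=RX_\theta$ with $X_\theta=(-q)^{j_\theta}$, where $j_\theta$ is the dimension of the radical. The radical is the kernel in $L$ of $\Lambda_{a\theta,b\theta^D}$, where
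$$
\Lambda_{a,b}(u)=bu^{Q^3}+au^Q+(au)^{1/Q}+(bu)^{1/Q^3}.
$$

Let $(a,b)\ne(0,0)$, and let $L'$ be the extension of $L$ of degree $q+1$. Choose $\rho_\theta\in L'$ with $\rho_\theta^{Q+1}=\theta$. Then $\Lambda_{a\theta,b\theta^D}(u)=\rho_\theta\Lambda_{a,b}(\rho_\theta u)$. The spaces $\rho_\theta L$ are distinct eigenspaces of $x\mapsto x^{q^m}$, so their sum is direct. The kernel of $\Lambda_{a,b}$ in $L'$ has dimension at most $3$ over $\gf(q^2)$, because $\Lambda_{a,b}^{Q^3}$ has degree at most $3$ in the automorphism $x\mapsto x^{Q^2}$. Therefore $\sum_\theta j_\theta\le3$. The nonzero $j_\theta$ form a partition, the \emph{type} of $(a,b)$, and (\ref{eq-weight}) gives the weights in the table.

To count the types, we claim that $x+y=x^D+y^D=1$ with $x,y\in L^*$ forces $x\in\gf(q)$. Put $x'=x^{Q-1}-1$ and $y'=y^{Q-1}-1$. Then $xx'+yy'=0$ and $xx'^Q+yy'^Q=0$. If $x'\ne0$, then $x/y=-y'/x'$ equals its $Q$-th power, so $x\in\gf(q)$ and $x'=0$ after all. This proves the claim.

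Now average over $(a,b)\in L^2$. By the claim, the first three powers of $S_\theta-1$ have means
$$
0,\qquad(q+1)(R^2-1),\qquad(q+1)^2(q-2)(R^2-1),
$$
and a monomial of degree at most $3$ in the $S_\theta-1$ has mean $0$ if it involves two different $\theta$. Put $\phi_i(X)=\prod_{0\le l<i}(X-(-q)^l)$. Expanding shows that $\phi_i(X_\theta)$ has mean $(-R)^{-i}\phi_i(R)$ for $i\le3$. At $(a,b)=(0,0)$ we have $X_\theta=R$. So for every partition $\lambda$ of size $|\lambda|\le3$ and distinct $\theta_1,\theta_2,\ldots$,
$$
\sum_{(a,b)\ne(0,0)}\ \prod_i\phi_{\lambda_i}(X_{\theta_i})=\big((-R)^{4-|\lambda|}-1\big)\prod_i\phi_{\lambda_i}(R).
$$
Sum this over the choices of the $\theta_i$. Since $\phi_i(X_\theta)=0$ exactly when $j_\theta<i$, we obtain a triangular system for the seven frequencies. Solving it from the top row of Table \ref{tab-even} downwards gives the last column.
\end{proof}

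Tables with a bounded number of rows cannot cover all the remaining cases, even for $q=4$. The reason is a link between $\Kl_3$ and elliptic curves, of the kind used by Moisio \cite{Moisio}.

\begin{theorem}\label{thm-elliptic}
Let $q=4$ and $m=3h$. Then $\tC_2$ has parameters
$$
\big[n,\ 4h,\ 4^{m-1}-4^{h-1}(2^{h+1}-[h\text{ is even}])\big],
$$
and it has at least $\lfloor2^{h+1}/3\rfloor$ distinct nonzero weights.
\end{theorem}

\begin{proof}
Take $Q=4$. The nonzero codewords with $b=0$ have weight above $4^{m-1}$. For $b\ne0$ write $N(b)=c^2$. By (\ref{eq-lift}) and $\Kl_3(y^2)=\Kl_3(y)$,
$$
W_1(a,b)=\sum_{v\in K^*}\psi_K(av)\Kl_3(cv^3)=\kappa B-(\kappa-1)^2,
$$
where $B$ counts the solutions of $y_0+y_1+y_2=a$, $y_0y_1y_2=c$ in $K$. The substitution $(y_0,y_1,y_2)=(x^2/y,\,y/x,\,c/x)$ matches them with all but three rational points of the projective cubic
$$
\mathcal E:\ y^2+axy+cy=x^3.
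$$
Hence $W=\kappa(|\mathcal E(K)|-\kappa-1)$.

The cubic is singular only if $a^3=c$, and then we may scale to $a=c=1$. In this case $y_0=1$ gives one solution. Each $y_0\ne0,1$ gives $1+\psi_K(y_0^{-1}(1+y_0)^{-2})$ solutions, which is $1+\psi_K(1/y_0)$ by partial fractions. So $B=\kappa-3$, and
\begin{equation}\label{eq-node}
1+W_1(1,1)=-\kappa.
\end{equation}
The nonsingular $\mathcal E$ are, up to isomorphism, all the elliptic curves over $K$ with a rational point of order $3$. By \cite[Theorem 4.1]{Wat}, both endpoints of the Hasse interval $[(2^h-1)^2,(2^h+1)^2]$ and all even integers in it are orders of elliptic curves over $K$. Thus every multiple of $6$ in the interval occurs as $|\mathcal E(K)|$. The largest value is $(2^h+1)^2$ for odd $h$ and $(2^h+1)^2-1$ for even $h$. Now apply (\ref{eq-weight}).
\end{proof}

\section{The code $\C_{(n,q,m,\delta_2)}$}

\subsection{The case $\gcd(m,q-1)>1$}

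We begin with a quaternary family that attains the BCH bound.

\begin{theorem}\label{thm-four}
If $q=4$ and $m=3h$, then $\C_2$ has parameters $[n,\,4h+1,\,\delta_2]$.
\end{theorem}

\begin{proof}
Here $e_2=4^{m-1}+\kappa^2+\kappa/4$, and it suffices to show that $Z(1,1,1)=e_2$. Let $P$ be the trace of $x^3$ from $L$ to $K$, write $N$ for $N(x)$, and put $\Sigma=\sum_{x\in L}\psi_K(N+NP)$. The character $\psi$ equals $1$ on $\{0,1\}$ and $-1$ elsewhere. Using this and (\ref{eq-node}), we have
\begin{equation}\label{eq-two}
1+Z(1,1,0)+Z(1,1,1)=\frac{4^m+\Sigma}2,\qquad 1+Z(1,1,0)=4^{m-1}-\frac{3\kappa}4.
\end{equation}

Write $L=K(\theta)$ with $\theta^3=\nu\in K$, and let $x=y_0+y_1\theta+y_2\theta^2$. With $\Pi=\nu y_0y_1y_2$, we have $P=y_0^3+\nu y_1^3+\nu^2y_2^3$ and $N=P+\Pi$. Since $\psi_K(y^2)=\psi_K(y)$,
$$
\psi_K(N+NP)=\psi_K(N^2+NP)=\psi_K(\Pi^2+\Pi P)=\psi_K(\Pi+\Pi P).
$$
The points with $\Pi=0$ contribute $3\kappa^2-3\kappa+1$ to $\Sigma$.

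For the other points put $w_i=\Pi\nu^iy_i^3$, and let $\chi$ be a cubic character of $K$. We obtain, nine times each, the tuples $(\Pi,w_0,w_1,w_2)$ with $w_0w_1w_2=\Pi^6$ and $\chi(w_i/\Pi)=\chi(\nu)^i$. For any tuple with $w_0w_1w_2=\Pi^6\ne0$, the three values $\chi(w_i/\Pi)$ are either all equal or all distinct. Averaging over the six permutations of the $w_i$, we see that these points contribute
$$
\sum_{\Pi\ne0}\psi_K(\Pi)\sum_{w_0w_1w_2=\Pi^6}\big(1-\chi(w_1/w_0)\big)\psi_K(w_0+w_1+w_2).
$$
By (\ref{eq-lift}) and (\ref{eq-cubic}), this equals
$$
W_1(1,1)-\kappa\sum_{\omega^3=1}\ \sum_{\Pi\ne0}\psi_K((1+\omega)\Pi^2)=-\kappa-1-\kappa(\kappa-3).
$$
Therefore $\Sigma=2\kappa^2-\kappa$, and (\ref{eq-two}) gives $Z(1,1,1)=e_2$.
\end{proof}

For larger alphabets the opposite happens: passing from $\C_1$ to $\C_2$ adds $m$ dimensions without lowering the minimum distance.

\begin{theorem}\label{thm-equal}
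Let $q\ge5$. Then $d_2=d_1=n-MA/(q-1)$ in each of the following cases:
\begin{itemize}
\item[(i)] $g\ge3$ and $m\ge9$;
\item[(ii)] $g=2$ and $m$ is sufficiently large in terms of $q$.
\end{itemize}
\end{theorem}

\begin{proof}
We show that $Z(a,b,c)<MA$ whenever $b\ne0$. By (\ref{eq-A}) for $r\ge2$, and by $A=q^{h-1}$ for $r=1$,
\begin{equation}\label{eq-excess}
MA-q^{m-1}\ge\begin{cases}q^{m-(h+1)/2}&\text{if } r\ge2,\\ q^{m-h-1}&\text{if } r=1.\end{cases}
\end{equation}

(i) Extend $\chi$ to a character $(\chi_1,\chi_2)$ of $K^*\times L^*$. With $\mu$ running over the characters of $K^*$,
$$
W_\chi(a,b)=\frac1{\kappa-1}\sum_\mu\Big(\sum_{v\in K^*}\chi_1(v)\bar\mu(v)^{g-1+Q}\psi_K(av)\Big)\Big(\sum_{w\in L^*}\chi_2(w)\mu(N(w))\psi_L(bw)\Big).
$$
The second factor has modulus at most $q^{m/2}$. If $a\ne0$, the first has modulus at most $q^{h/2}$. If $a=0$, the first vanishes for all but at most $\ell=\gcd(g-1+Q,\kappa-1)$ characters $\mu$. Hence $|W_\chi|\le q^{m/2}\max\{q^{h/2},\ell\}$.

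We have $\ell\le q^{(h+1)/2}$. This is clear for $h=1$, and otherwise we take $0<t<h$. If $t\le h/2$, use $\ell\le q^t+g-1$. If $t>h/2$, use $\ell\mid(g-1)q^{h-t}+1$. Now (\ref{eq-bound}) gives
$$
Z(a,b,c)-q^{m-1}<q^{(m+h+2)/2}.
$$
For $r\ge2$ this suffices by (\ref{eq-excess}), since $m-2h\ge m/3\ge3$. For $r=1$ and $q\ge7$ it suffices since $m-3h\ge m/2>4$. For $r=1$ and $q=5$ we have $m=4h$, $h\ge3$, $t=1$ and $\ell\le8<q^{h/2}$. The bound then improves to $q^{(m+h+1)/2}\le q^{m-h-1}$.

(ii) Here $r\ge2$, and the right side of (\ref{eq-excess}) is $\kappa^{3/2}/\sqrt q$. By (\ref{eq-bound}) it is enough to prove
\begin{equation}\label{eq-save}
S(a,b)=O(\kappa^{3/2-1/(2r)})\qquad\text{for } b\ne0.
\end{equation}
Write $w=x^{2e}$ with $2e=ME+q-1$, so that $2e\equiv E(Q+1)\pmod{\kappa-1}$. Multiplying $x$ by an element $z$ of norm $1$ fixes $v$ and multiplies $w$ by $z^{q-1}$. As $\gcd(q-1,\kappa+1)=2$, we may average over $z$ and apply Lemma \ref{lem-salie}. With $c=N(b)$, this expresses $S(a,b)$ as
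$$
-\sum_{\chi^r=1}\ \sum_{v\in K^*}\chi(v)\psi_K(av)\Kl_2(cv^{Q+1})
$$
plus at most two terms $\pm G(\eta)\sum_{y\in K^*}\psi_K(ay^E+b'y^e)$ with $b'\ne0$.

In the first expression, $\chi=1$ contributes $O(\kappa)$ by the proof of Theorem \ref{thm-g2}. By (\ref{eq-open}), a character $\chi\ne1$ contributes $-G(\chi)\sum_y\bar\chi(F(y))$. In the notation of Lemma \ref{lem-root}, $F=a^Q+z_1+c/z_0$. The polynomials $z_jF_j$ with $0\le j<r$ are irreducible and pairwise non-proportional. So the lemma bounds the sum over $y$ by $O(\kappa^{1-1/(2r)})$.

In the other terms, write $y=\theta y_1^2$, where $\theta$ is $1$ or a fixed nonsquare, and put $u=y_1^E$. This produces $O(1)$ sums
$$
\sum_{u\in K^*}\chi(u)\psi_K(a''u^2+b''u^{Q+1}),\qquad\chi^r=1,\quad b''\ne0.
$$
Each is $O(\kappa^{1-1/(2r)})$, by (\ref{eq-quad}) if $\chi=1$ and by Lemma \ref{lem-root} with $F=z_0$ otherwise. This proves (\ref{eq-save}).
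\end{proof}

\begin{example}
For $(q,m)=(4,6)$, the code $\C_2$ has parameters $[1365,9,937]$, and $\delta_2=937$. For $(q,m)=(7,9)$, the codes $\C_1$ and $\C_2$ have dimensions $4$ and $13$, and both have minimum distance $\delta_1=\delta_2+7^5$.
\end{example}

\subsection{The case $\gcd(m,q-1)=1$}

\begin{theorem}\label{thm-coprime}
If $g=1$, then $d_2=(1-1/q)\,n-O(q^{\gamma m})$, where
$$
\gamma=\begin{cases}1/2&\text{if } q=4\text{ or } m\equiv1\pmod{q-1},\\ 5/8&\text{if } q=5\text{ and } m\equiv3\pmod4,\\ 3/4&\text{otherwise.}\end{cases}
$$
No exponent below $1/2$ is possible.
\end{theorem}

\begin{proof}
Here $K=L$ and $r=k$. By (\ref{eq-A}), the difference $(1-1/q)n-d_1$ is positive and of exact order $q^{m/2}$. This handles $b=0$ and proves the last claim. Let $b\ne0$ and $m\ge k$. By (\ref{eq-bound}), it suffices to bound either the sums $W_\chi=\sum_{z\ne0}\chi(z)\psi_L(az+bz^D)$ or the sums $S$ by $O(q^{\gamma m})$.

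\emph{The exponent $3/4$.} We use Mordell's fourth moment argument, treating conjugates as independent variables as in Dobbertin's multivariate method. For $x\ne0,1$ put $x_j=x^{Q^j}$, so that $x_{j+k}=x_j^q$. Then
$$
x^D+(1-x)^D=1+\frac{(x_0-x_s)(x_{s+1}-x_s)}{x_s(1-x_s)}.
$$
If this equals $1+c$, then $(x_0,\ldots,x_{k-1})$ solves the $k$ equations
$$
(x_j-x_{j+s})(x_{j+s+1}-x_{j+s})=c^{Q^j}x_{j+s}(1-x_{j+s}),\qquad0\le j<k,
$$
each of degree at most $2q$. Since $q$-th powers have derivative zero, the Jacobian matrix is triangular with diagonal entries $x_{j+s+1}-x_{j+s}$. These are nonzero unless $x\in\gf(q)$. By B\'ezout's theorem, each $c$ arises from at most $q+(2q)^k$ values of $x$. The same argument for the equations $x_jx_{j+s+1}=x_{j+s}$ shows that $x^D=1$ has $O(1)$ solutions.

It follows that the system $y_1+y_2=y_3+y_4$, $y_1^D+y_2^D=y_3^D+y_4^D$ has $O(q^{2m})$ solutions in $L^*$. Hence $\sum_{a,b}|W_\chi(a,b)|^4=O(q^{4m})$. The modulus $|W_\chi|$ is constant on the orbit $\{(a\lambda,b\lambda^D):\lambda\in L^*\}$, whose stabilizer has size $O(1)$. So $W_\chi=O(q^{3m/4})$.

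\emph{The exponent $1/2$.} Apply Lemma \ref{lem-root} with $f=az_0+bz_0z_{s+1}/z_s$ and $F=z_0$. It is enough to show that $\Phi=f_0+\cdots+f_{k-1}$ is nondegenerate. Indeed, $\Phi(z_0^{q-1},\ldots,z_{k-1}^{q-1})$ is then nondegenerate too, and its cohomology contains that of $\cL$ as a direct summand. So (d) gives $i_0=k$.

Identify exponent vectors with elements of $\mathbb Z[\pi]/(\pi^k-q)$, where $z_j$ has exponent $\pi^j$. Put $B_j=\pi^j(1-\pi^s+\pi^{s+1})$, so that $B_{j+k}=qB_j$. The exponents of $\Phi$ are $B_0,\ldots,B_{k-1}$ and, if $a\ne0$, also $1,\pi,\ldots,\pi^{k-1}$. Since $\pi$ is nilpotent modulo $p$, the vectors $B_0,\ldots,B_{k-1}$ are independent modulo $p$. A face that carries only these exponents therefore has no critical point.

If $m\equiv1\pmod k$, then $s=k-1$ and $B_0=q+1-\pi^{k-1}$. For $0\le i<k$, the geometric series gives
$$
\pi^i=\sum_{l\ge0}(q+1)^{-l-1}B_{i+(k-1)l}.
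$$
We have $\lfloor(i+(k-1)l)/k\rfloor\le l$, with strict inequality for $l\ge k$. So $\pi^i$ is a nonnegative combination of $B_0,\ldots,B_{k-1}$ whose coefficients add up to less than $\sum_lq^l/(q+1)^{l+1}=1$. The polytope is thus the simplex with vertices $0,B_0,\ldots,B_{k-1}$, and no $\pi^i$ lies on a face avoiding $0$. Hence $\Phi$ is nondegenerate.

If $q=4$ and $m\equiv2\pmod3$, then $s=1$ and $\pi^i=(B_i+B_{i+1})/5$. The polytope is again that simplex. The only $\pi^i$ on a face avoiding $0$ is $\pi^2=(B_2+4B_0)/5$, and every face containing it contains $B_0$. On such a face, only the term with exponent $B_0$ has odd degree in $z_0$, so there is no critical point. Again $\Phi$ is nondegenerate.

\emph{The exponent $5/8$.} Let $q=5$ and $m\equiv3\pmod4$. Then $s=1$ and $\gcd(2(Q+1),q^m-1)=4$, so
$$
S(a,b)=\sum_{z\in L^*}(1+\eta(z))\,\psi_L(az^{Q+1}+bz^{Q^3+1}).
$$
The part without $\eta$ is $O(q^{m/2})$ by (\ref{eq-quad}). For the other part, apply Lemma \ref{lem-root} with $f=az_0z_1+bz_0z_3$ and $F=z_0$. Write $a_j=a^{Q^j}$ and $b_j=b^{Q^j}$. Up to a polynomial of the form $y^5-y$, the sum $f_0+f_1+f_2+f_3$ equals $z_1^5\Lambda_1+z_3\Lambda_3$, where
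$$
\Lambda_1=(a_0z_0+b_1z_0^5+a_1z_2)^5+b_2z_2,\qquad\Lambda_3=b_0z_0+a_3z_0^5+a_2z_2+b_3z_2^5.
$$
Project to $(z_0,z_2)$. The cohomology of a fibre is that of a product of two quadratic Gauss sums. It vanishes if $\Lambda_1\Lambda_3=0$, and otherwise is one-dimensional and lies in degree $2$. Geometrically, the resulting sheaf on the base is $\cL_\eta(z_0z_2\Lambda_1\Lambda_3)$. It is nontrivial, because $b\ne0$ implies $z_0\nmid\Lambda_1\Lambda_3$. So its $H_c^4$ vanishes, and the Leray spectral sequence allows $i_0=5$.
\end{proof}

\subsection{When the designed distance is attained}

\begin{theorem}\label{thm-main}
For every prime power $q\ge3$ there is an $m_0(q)$ such that, for $m\ge m_0(q)$, the code $\C_{(n,q,m,\delta_2)}$ has minimum distance $\delta_2$ if and only if $q=3$, or $q=4$ and $3\mid m$. Outside these two families, $d_2-\delta_2$ grows exponentially with $m$.
\end{theorem}

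\begin{proof}
Equality holds for $q=3$ by \cite[Section IV]{LDXG}, and for $q=4$ and $3\mid m$ by Theorem \ref{thm-four}. If $q\ge5$, $g>1$ and $m$ is large, then Theorems \ref{thm-leaders} and \ref{thm-equal} give $d_2\ge\delta_1=\delta_2+q^{m-1-h}$. If $q\ge4$ and $g=1$, then (\ref{eq-e}) gives
$$
\delta_2<\delta_1\le(1-1/q)\,n-q^{m-2-m/k}.
$$
In each case of Theorem \ref{thm-coprime} with $q\ge4$ we have $\gamma<1-1/k$. So for large $m$ the difference $d_2-\delta_2$ is at least a positive constant times $q^{m-m/k}$.
\end{proof}

\section{Open problems and concluding remarks}\label{sec-open}

For $q>3$, the results above leave the questions of \cite{LDXG} on $\delta_1$ and $\delta_2$ in the following state.
\begin{itemize}
\item Both leaders, all four dimensions, and the weight distributions of $\C_1$ and $\tC_1$ are known for every $m\ge3$.
\item The minimum distance of $\C_2$ is known when $g>1$, apart from finitely many $m$ for each $q\ge5$. Whether it equals $\delta_2$ is decided for every $q$ and all large $m$. We have not made $m_0(q)$ explicit.
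\item The weight distribution of $\tC_2$ is known when $g=2$ or $g=s=1$. Its minimum distance is also known when $q=4$ and $3\mid m$, where the number of weights is unbounded.
\end{itemize}
Thus Open Problem 4 of \cite{LDXG} is solved, while Open Problem 5 is solved only in part. Besides the small values of $m$, the following questions remain.

\begin{problem}
Find $d_2$ exactly when $q>3$ and $g=1$. Does Theorem \ref{thm-coprime} always hold with $\gamma=1/2$?
\end{problem}

\begin{problem}
Find the minimum distance of $\tC_2$ when $g=1$ and $s\ge2$, and when $g\ge3$ and $q\ge5$.
\end{problem}

\end{document}
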